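\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\N}{\mathrm N}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\reg}{\chi_{\mathrm{reg}}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Permuted Bases and Large Iwasawa $\mu$-invariants}
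\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajir and Maire showed that a uniform pro-$p$ group with a fixed-point-free
automorphism of order $m$ prime to $p$ is the Galois group of towers of number
fields with arbitrarily large $\mu$-invariant, as soon as some $p$-rational field
is cyclic of degree $m$ over a totally imaginary field. We give a short proof. The
free pro-$p$ group attached to such a field has a basis which is permuted by the
cyclic group, so the tower can be defined by a formula. A few lines of linear
algebra show that infinitely many primes split completely in it, and adjoining the
$p$th root of a rational integer then makes $\mu$ large.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a non-trivial uniform pro-$p$ group $\Gamma$. By a
\emph{$\Gamma$-extension} of a number field $k$ we mean a Galois extension $L/k$
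with group isomorphic to $\Gamma$ \emph{in which only finitely many primes
ramify}. The $p$-class groups of its finite layers form a projective system under
the norm maps. The limit is a $\Z_p[[\Gamma]]$-module, whose $\mu$-invariant is
written $\mu_{L/k}$ (see \S\ref{s:mu}).

\medskip

For $\Gamma=\Z_p$, Iwasawa \cite{Iwasawa} discovered that $\mu$ is unbounded. He
started from a tower in which infinitely many primes split completely, and
translated it by an extension of degree $p$ ramified at many of them. Hajir and
Maire \cite{HM} carried this plan over to non-commutative groups, using
$p$-rational fields to build the tower and a fixed-point-free automorphism (one
which fixes no element other than $1$) to make primes split. The purpose of this
note is to give a simpler proof of their main result, in the following explicit
form.

\begin{theo}\label{main}
Suppose that $\Gamma$ has a fixed-point-free automorphism $\tau$ of order $m$,
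with $p\nmid m$. Let $K'/K_0'$ be a cyclic extension of number fields of degree
$m$, with $K_0'$ totally imaginary and $K'$ $p$-rational. Then there are
$\Gamma$-extensions of number fields with arbitrarily large $\mu$-invariant.

More precisely, there are a finite layer $K$ of the cyclotomic $\Z_p$-extension of
$K'$, a $\Gamma$-extension $L/K$ unramified outside $p$, and primes
$\ell_1<\ell_2<\cdots$ with the following property. For every $t\geq 1$, the field
$F=K(\sqrt[p]{\ell_1\cdots\ell_t})$ has degree $p$ over $K$, the extension $LF/F$
is a $\Gamma$-extension, and
$$\mu_{LF/F}\ \geq\ t-p\,[K:\Q].$$
\end{theo}

The first assertion is Theorem 0.3 of \cite{HM}; we follow the numbering of the
arXiv version of January 2016. The cases $p=2$ and $m=2$ need no separate
treatment. For $p$ regular, $\Q(\zeta_p)$ is $p$-rational \cite{MN}, and for $p>2$
its subfields of odd index are totally imaginary. So, as in \cite{HM}, one has:

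\begin{coro}\label{regular}
If $p$ is regular and $\Gamma$ has a fixed-point-free automorphism whose order is
an odd divisor of $p-1$, then the $\mu$-invariants of $\Gamma$-extensions of
number fields are unbounded.
\end{coro}

We keep the plan of \cite{HM}, its passage to a cyclotomic layer, its standard
character computation, and its use of Perbet's formula to read off $\mu$ from
class groups. The three steps which carry the proof are done differently.

\smallskip

\emph{The tower.} In \cite{HM} it comes from a lifting theorem of Greenberg
\cite[Proposition 2.3.1]{Greenberg} and Wingberg. One lifts $\tau$ to a free
pro-$p$ group, and then conjugates the lift to the Galois action inside the
automorphism group of that free group. We observe instead that the Galois action
permutes a basis (Proposition \ref{basis}), and we write the required
homomorphism on this basis. Bases adapted to a Galois action have been used
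before. The closest statement we know is that of Mazur and Rubin
\cite[Proposition 2.14]{MR}, where an involution fixes or inverts each generator.

\smallskip

\emph{The split primes.} In \cite{HM} these are found by comparing the fixed
points of different lifts of an automorphism, through a conjugacy theorem. We use
only the identity $(\gamma\tau)^m=1$ (Lemma \ref{order}). It is classical for
finite groups \cite[Chapter 10]{Gorenstein}, and for uniform groups it is linear
algebra. (The use of fixed-point-free automorphisms in towers of number fields
goes back to Boston \cite{Boston}.)

\smallskip

\emph{The class groups.} Genus theory is replaced by a direct consequence of
Dirichlet's unit theorem (Lemma \ref{rank}). This is a weak form of the estimates
of Roquette--Zassenhaus \cite{RZ} and Connell--Sussman \cite{CS}, and we prove it
by their method. It applies to non-Galois extensions, so the auxiliary field can
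be a radical extension, with no roots of unity and no congruence condition on the
$\ell_i$. Radical extensions are used for the same purpose, in the presence of
roots of unity, in \cite{HW} and \cite{Chakravarthy}; the latter paper takes the
first two steps from \cite{HM}.

\smallskip

As a result, the material of \cite[\S 2]{HM} is no longer needed: we use neither
the Schur--Zassenhaus theorem, nor the structure of automorphism groups of pro-$p$
groups, nor non-abelian cohomology.

\medskip

In \cite[Theorem 3.8]{HM} the auxiliary extension of degree $p$ is moreover said
to be cyclic. Ours is cyclic when $\zeta_p\in K'$, for instance in Corollary
\ref{regular}. In \S\ref{s:cyclic} we obtain a cyclic one in all cases, over a
field $k$ of $p$-power degree over $K'$ and unramified outside $p$. One can take
$k=K$ whenever the argument given for that theorem applies (it needs a congruence
which is not among the hypotheses). In the cases where we need $k\neq K$, the
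extension $k/K'$ is not Galois, and we do not claim that it can be made so. This
point has no bearing on Theorem \ref{main}.

\section*{Notations}

For a number field $k$, we write $A(k)$ for the $p$-part of its class group,
$r_2(k)$ for the number of its complex places, $k^{\mathrm{cyc}}$ for its
cyclotomic $\Z_p$-extension, and $k_{S_p}$ for its maximal pro-$p$ extension
unramified outside $p$. For an abelian group $M$, we put
$d_pM=\dim_{\Fp}M/pM$. Generators of profinite groups are topological generators.
The dimension of $\Gamma$, which is also its minimal number of generators, is
denoted by $d$, and $\Gamma_n=\Gamma^{p^n}$.

\section{Arithmetic preliminaries}

\subsection{The $\mu$-invariant}\label{s:mu}

Let $L/k$ be a $\Gamma$-extension, with layers $k_n=L^{\Gamma_n}$. Put
$\X=\varprojlim A(k_n)$ and $\Omega=\Fp[[\Gamma]]$. Then $\X$ is a finitely
generated torsion $\Z_p[[\Gamma]]$-module (see \cite{Perbet} and
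\S\ref{s:torsion}), and by definition
$$\mu_{L/k}=\sum_{i\geq 0}\rk_\Omega\big(\X[p^{i+1}]/\X[p^i]\big)
\ \geq\ \rk_\Omega\X[p].$$
Like \cite{HM}, we quote the following general formula.

\begin{theo}[Perbet \cite{Perbet}]\label{perbet}
For every $\Gamma$-extension $L/k$, the ratio $d_pA(k_n)/[k_n:k]$ tends to
$\rk_\Omega\X[p]$ as $n\to\infty$.
\end{theo}

\subsection{On $p$-rational fields}\label{s:rational}

A totally imaginary number field $k$ is \emph{$p$-rational} when
$\Gal(k_{S_p}/k)$ is a free pro-$p$ group. The rank of this group is then
$r_2(k)+1$; see \cite{MN} or \cite[Chapter IV, \S 3]{Gras}. The property passes to
each finite layer $k'$ of $k^{\mathrm{cyc}}/k$, because $k'_{S_p}=k_{S_p}$ and
open subgroups of free pro-$p$ groups are free.

\subsection{Ramified primes and class groups}

\begin{lemm}\label{rank}
Let $E/k$ be an extension of number fields of degree $p$, Galois or not. If $s\geq1$
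primes of $k$ not dividing $p$ are totally ramified in $E$, then
$$d_pA(E)\geq s-1-[E:\Q].$$
\end{lemm}

\begin{proof}
Call these primes $\p_1,\dots,\p_s$, and write $\p_i\OO_E=\PP_i^p$. Let
$J\simeq\Z^{s-1}$ be the group of ideals generated by $\PP_1,\dots,\PP_{s-1}$, and
let $B=\{\alpha\in E^\times:(\alpha)\in J\}$. The cokernel of $B\to J$ embeds in
the class group of $E$. So it suffices to show that the image of $B$ in $J/J^p$ is
generated by at most $[E:\Q]$ elements.

Since $\N_{E/k}(\PP_i)\OO_E=\PP_i^p$, we have a homomorphism
$$u:B\longrightarrow\OO_E^\times,\qquad u(\alpha)=\alpha^p/\N_{E/k}(\alpha).$$
Suppose $u(\alpha)=1$. Then $\alpha^p$ lies in $k$ and is a unit at $\p_s\nmid p$,
so $\p_s$ is unramified in $k(\alpha)$. Thus $k(\alpha)\neq E$, whence
$\alpha\in k$ and $(\alpha)\in J^p$. The image of $B$ in $J/J^p$ is therefore a
quotient of $u(B)$. By Dirichlet's unit theorem, every subgroup of $\OO_E^\times$
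is generated by at most $[E:\Q]$ elements.
\end{proof}

\section{Automorphisms of order prime to $p$}

\subsection{A permuted basis}

\begin{prop}\label{basis}
Let $K/K_0$ be cyclic of degree $m$ prime to $p$, with $K_0$ totally imaginary and
$K$ $p$-rational. Put $r=r_2(K_0)$, $G=\Gal(K_{S_p}/K_0)$ and $P=\Gal(K_{S_p}/K)$.
Then $G=P\rtimes\langle\sigma\rangle$ for an element $\sigma$ of order $m$, and the
free pro-$p$ group $P$ has a basis
$$z,\qquad \sigma^jx_i\sigma^{-j}\quad(1\leq i\leq r,\ j\in\Z/m\Z),$$
in which $z$ commutes with $\sigma$.
\end{prop}

\begin{proof}
Put $\Delta=\Gal(K/K_0)$. The group
$\Gal(K^{\mathrm{cyc}}/K_0)\simeq\Z_p\times\Delta$ is procyclic; lift a generator
to $G$. The lift generates a procyclic group, which is the product of its pro-$p$
part $\langle z\rangle$ and its prime-to-$p$ part $\langle\sigma\rangle$. The
latter meets $P$ trivially and maps onto $\Delta$, so $\sigma$ has order $m$ and
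$G=P\rtimes\langle\sigma\rangle$. The element $z$ lies in $P$, commutes with
$\sigma$, and maps to a generator of $\Gal(K^{\mathrm{cyc}}/K)$. Hence, as
$\Z_p[\Delta]$-modules,
$$P^{\ab}=\Z_pz\oplus Y,\qquad\text{where }
Y=\ker\big(P^{\ab}\to\Gal(K^{\mathrm{cyc}}/K)\big).$$

Class field theory and the $p$-adic logarithm give an exact sequence of
$\Q_p[\Delta]$-modules
$$\Q_p\otimes_\Z\OO_K^\times\longrightarrow\Q_p\otimes_\Q K\longrightarrow
\Q_p\otimes_{\Z_p}P^{\ab}\longrightarrow 0.$$
The dimensions are $mr-1$, $2mr$ and $mr+1$, so the first map is injective. Let
$\reg$ and $\one$ be the regular and trivial characters of $\Delta$. As $\Delta$
permutes the infinite places of $K$ freely, the first term has character
$r\reg-\one$ by the unit theorem. The second has character $2r\reg$ by the normal
basis theorem. So $Y$ has character $r\reg$. Now $Y$ is torsion-free, and
$\Z_p[\Delta]$ is a product of discrete valuation rings because $p\nmid m$.
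Therefore $Y\simeq\Z_p[\Delta]^r$.

Take any lifts $x_1,\dots,x_r\in P$ of a $\Z_p[\Delta]$-basis of $Y$. The $mr+1$
elements of the statement generate $P^{\ab}$, hence generate $P$. Since $P$ is free
of rank $mr+1$, they form a basis.
\end{proof}

\subsection{The coset of a fixed-point-free automorphism}

Recall from \cite[\S 4.3]{DDMS} that the set $\Gamma$ carries the structure of a
free $\Z_p$-module $V$ of rank $d$, on which all automorphisms of $\Gamma$ act
linearly, and that $V/pV$ is the abelian group $\Gamma/\Gamma^p$.

\begin{lemm}\label{order}
Let $\tau$ be a fixed-point-free automorphism of $\Gamma$ of order $m$ prime to
$p$. Then $h^m=1$ for every element $h$ of the coset $\Gamma\tau$ in
$\Gamma\rtimes\langle\tau\rangle$.
\end{lemm}

\begin{proof}
The endomorphism $1+\tau+\cdots+\tau^{m-1}$ of $V$ takes values fixed by $\tau$, so
it is zero. Thus a vector $v\in V/pV$ fixed by $\tau$ satisfies $mv=0$, and $v=0$.
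Conjugation by $h$ is linear on $V$ and agrees with $\tau$ on $V/pV$. It therefore
fixes no non-zero vector of $V$: otherwise, dividing by a power of $p$, we would
find a fixed vector outside $pV$. But it fixes $h^m\in\Gamma$.
\end{proof}

\section{Proof of the main result}

\subsection{From split primes to the $\mu$-invariant}

\begin{prop}\label{principle}
Let $L/k$ be a $\Gamma$-extension and let $F/k$ be an extension of degree $p$.
Suppose that $t\geq 1$ primes of $k$ not dividing $p$ are completely split in $L$
and totally ramified in $F$. Then $LF/F$ is a $\Gamma$-extension and
$\mu_{LF/F}\geq t-p\,[k:\Q]$.
\end{prop}

\begin{proof}
Looking at one of the $t$ primes, we see that $F\cap L=k$. So $LF/F$ is a
$\Gamma$-extension, with layers $F_n=Fk_n$. Above the given primes lie $t[k_n:k]$
primes of $k_n$, all totally ramified in the degree $p$ extension $F_n/k_n$. By
Lemma \ref{rank},
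$$d_pA(F_n)\geq t[k_n:k]-1-[F_n:\Q]=\big(t-p\,[k:\Q]\big)[F_n:F]-1.$$
Divide by $[F_n:F]$ and apply Theorem \ref{perbet}.
\end{proof}

\subsection{The construction}\label{s:construction}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a layer $K_0$ of the cyclotomic $\Z_p$-extension of $K_0'$ with
$r=r_2(K_0)\geq d$, and put $K=K'K_0$. Then $K/K_0$ is cyclic of degree $m$, and
$K$ is $p$-rational by \S\ref{s:rational}. Take $\sigma,z,x_1,\dots,x_r$ as in
Proposition \ref{basis}, and let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$.
Define a surjective homomorphism $\varphi:P\to\Gamma$ on the basis by
$$\varphi(z)=1,\qquad\varphi(\sigma^jx_i\sigma^{-j})=\tau^j(\gamma_i).$$
The relation $\varphi(\sigma x\sigma^{-1})=\tau(\varphi(x))$ holds on the basis,
hence on $P$. So $\varphi$ extends to a surjection
$G\to\Gamma\rtimes\langle\tau\rangle$ sending $\sigma$ to $\tau$. Let
$L\subset K_{S_p}$ be the fixed field of its kernel. Then
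$$\Gal(L/K_0)=\Gamma\rtimes\langle\tau\rangle,\qquad\Gal(L/K)=\Gamma.$$

Let $\q\nmid p$ be a prime of $K_0$ which is inert in $K$. It is unramified in $L$,
and a Frobenius element $h\in\Gal(L/K_0)$ at $\q$ lies in $\Gamma\tau^a$ for some
$a$ prime to $m$. The automorphism $\tau^a$ generates $\langle\tau\rangle$, so it
too is fixed-point-free, and $h^m=1$ by Lemma \ref{order}. Since $h^m$ is a
Frobenius element of $\q\OO_K$ in $L/K$, \emph{the prime $\q\OO_K$ splits completely
in $L$.}

By the Chebotarev density theorem there are infinitely many such $\q$. Let
$\ell_1<\ell_2<\cdots$ be the rational primes below them, omitting those which
ramify in $K$. The polynomial $X^p-\ell_1\cdots\ell_t$ is Eisenstein at every prime
of $K$ above $\ell_1,\dots,\ell_t$. So $F=K(\sqrt[p]{\ell_1\cdots\ell_t})$ has
degree $p$ over $K$ and is totally ramified at all these primes, at least $t$ of
which split completely in $L$. Proposition \ref{principle} completes the proof.
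\end{proof}

\section{Complements}

\subsection{The case of a regular prime}

In the setting of Corollary \ref{regular}, the base fields can be named. Take
$K=\Q(\zeta_{p^n})$ with $(p-1)p^{n-1}\geq 2md$, let $K_0$ be its subfield of index
$m$, and construct $L$ as above. Let $\ell_1,\dots,\ell_t$ be distinct primes which
are primitive roots modulo $p$. The decomposition group of $\ell_i$ in the cyclic
group $\Gal(K/\Q)$ has order divisible by $m$, so the primes of $K_0$ above $\ell_i$
are inert in $K$. Hence
$$\mu_{LF/F}\geq t-(p-1)p^n\qquad\text{for }
F=\Q\big(\zeta_{p^n},\sqrt[p]{\ell_1\cdots\ell_t}\big).$$

\subsection{On cyclic auxiliary extensions}\label{s:cyclic}

Keep the notation of \S\ref{s:construction}. The quickest way to make the radical
extension cyclic is to replace $L/K$ by $L(\zeta_p)/K(\zeta_p)$ in the last
paragraph of the proof. (We believe that the journal version of \cite{HM} also
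adjoins $\zeta_p$ at this point.) One can also keep the degree over $K'$ a power of
$p$. Consider the condition
\begin{equation}\tag{$*$}
\text{infinitely many primes of $K$ of norm $\equiv 1\bmod p$ split completely in $L$.}
\end{equation}
It holds if $\zeta_p\in K'$. It also holds if $K'\cap K_0'(\zeta_p)=K_0'$, for then
infinitely many primes of $K_0$ are inert in $K$ and completely split in
$K_0(\zeta_p)$.

\begin{prop}\label{cyclic}
There is an extension $k/K$ of degree $1$ or $p$, unramified outside $p$, such that
for every $\mu_0$ there is a cyclic extension $F/k$ of degree $p$ for which $LF/F$
is a $\Gamma$-extension with $\mu_{LF/F}\geq\mu_0$. If $(*)$ holds, one can take
$k=K$.
\end{prop}

\begin{proof}
If $(*)$ holds, put $k=K$. If not, then $\zeta_p\notin K$. Choose $b\in K$ with
$b^{p^j}=p$ and $j\geq0$ maximal, and put $k=K(\sqrt[p]{b})$. This extension has
degree $p$ and is unramified outside $p$. It is not Galois, so it is not contained
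in the pro-$p$ extension $L$, and $Lk/k$ is a $\Gamma$-extension. Modulo a prime
$\q\nmid p$ of $K$ of norm $\not\equiv1\bmod p$, the polynomial $X^p-b$ is separable
and has exactly one root in the residue field. Adjoining any other root adjoins a
primitive $p$th root of unity, so some prime of $k$ above $\q$ has norm
$\equiv1\bmod p$. In both cases, then, $Lk/k$ satisfies $(*)$.

Let $T$ be a finite set of more than $[k:\Q]+d_pA(k)$ primes of $k$ as in $(*)$.
The ray class group modulo $\mathfrak m=\prod_{\q\in T}\q$ contains the cokernel of
$\OO_k^\times\to(\OO_k/\mathfrak m)^\times$, so its $p$-rank is at least
$|T|-[k:\Q]>d_pA(k)$. It therefore has a character of order $p$ which is ramified at
some prime of $T$, and nowhere outside $T$. The product of such characters for $t$
disjoint sets $T$ defines a cyclic extension $F/k$ of degree $p$, ramified at $t$ or
more primes which split completely in $Lk$. Apply Proposition \ref{principle} with
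$t$ large.
\end{proof}

\begin{rema}
The proof of \cite[Theorem 3.8]{HM} goes through \cite[Proposition 3.1]{HM}, which
uses a cyclic extension of $\Q$ of degree $p$ ramified at the residue
characteristics $\ell_i\neq p$ of the split primes. This requires
$\ell_i\equiv1\bmod p$, and hence $(*)$. So Proposition \ref{cyclic} gives that
theorem, with $k=K$, in every case to which its proof applies. The congruence is not
automatic: for $K'=\Q(\zeta_p)$, no prime of $K_0$ above an $\ell\equiv1\bmod p$ is
inert in $K$.
\end{rema}

\subsection{On the form of Perbet's formula}\label{s:torsion}

Theorem \ref{perbet} is stated in the form used in \cite[\S 1.1]{HM}. Perbet treats
more general class groups, and his formulas carry an extra term involving the
$\Z_p[[\Gamma]]$-rank $\rho$ of the limit module. For completeness, here is the usual
reason why $\rho=0$ for $\X$. Write $\X=\Gal(H/L)$, where $H$ is the maximal
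unramified abelian pro-$p$ extension of $L$. In the exact sequence
$$H_2(\Gamma_n,\Z_p)\longrightarrow\X_{\Gamma_n}\longrightarrow\Gal(H/k_n)^{\ab},$$
the first term has bounded rank. The last is generated, up to finite index, by the
inertia groups of the primes of $k_n$ ramified in $L$. Each of these groups has rank
at most $d$, and there are $o([k_n:k])$ such primes, since a non-trivial subgroup of
$\Gamma$ is infinite. So $\rk_{\Z_p}\X_{\Gamma_n}/[k_n:k]$ tends to $0$, whereas by
\cite{Harris} it tends to $\rho$.

\end{document}
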